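\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{thmagain}{Theorem}
\newtheorem{que}{Question}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fact}{Fact}[section]

\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\def\tp{{\rm tp}}
\def\cl{{\rm cl}}

\title{Minimal fields need not be strongly minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a minimal field with additional structure need not be strongly minimal. Every countable algebraically closed field has a minimal expansion by an equivalence relation with finite classes of unbounded size, and the theory of a minimal field can interpret any given pseudofinite theory.

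Both results come from a fusion theorem: countably many countable symmetric minimal structures always have a common minimal expansion. No definability of multiplicities is assumed.
\end{abstract}

An infinite structure is called {\em minimal} when each subset definable with parameters is finite or has finite complement, and {\em strongly minimal} when this remains true in all elementary extensions. By Macintyre's theorem \cite{Ma}, a strongly minimal field is algebraically closed, whatever additional structure it carries. Podewski \cite{Po} conjectured that minimality is enough. Wagner \cite{W} proved this in positive characteristic, and Conant, Freitag, Terry and Ye \cite{CFTY} for fields with finitely many extensions of each degree.

For pure fields, Podewski's conjecture says exactly that the two notions of minimality agree. Once additional structure is allowed, their agreement is a stronger assertion, which is not obvious even if the field is known to be algebraically closed.

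\begin{que}\label{Q}
Is every minimal field, possibly with additional structure, strongly minimal?
\end{que}

Other kinds of minimal structures which are not strongly minimal are well known. Besides $(\omega,<)$, there are Belegradek's disjoint unions of finite structures \cite{B}, Ikeda's generic structures \cite{I}, and the minimal valued groups of Krupi\'nski, Tanovi\'c and Wagner \cite{KTW}. These groups have a definable quotient ordered like $\omega$, and \cite[Theorem 3]{KTW} shows that a minimal field has no such quotient. For fields, we have found neither an example nor a positive answer in the literature, in any characteristic. We shall answer Question \ref{Q} negatively in all of them.

Throughout, languages are countable. By a {\em fusion} of structures $M_j$ in pairwise disjoint languages $L_j$ we mean a structure whose reduct to each $L_j$ is isomorphic to $M_j$. Hrushovski \cite{H} proved that two strongly minimal theories with the definable multiplicity property (DMP) have a common strongly minimal extension. Not all strongly minimal theories have the DMP \cite{H,HHr}, and his theorem does not prescribe which of their models get fused.

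We work instead with {\em symmetric} minimal structures. Roughly, these are the ones in which the quantifier `for all but finitely many' is definable and commutes with itself (Definition \ref{Dsym}); see Tanovi\'c \cite{T} for the dichotomy from which the name comes. They include all strongly minimal structures. In Sections \ref{S2} and \ref{S3} we prove:

\begin{thm}\label{T1}
Any finite or countable family of countable symmetric minimal structures has a fusion which is minimal and symmetric.
\end{thm}

In particular, any two countable strongly minimal structures have a minimal fusion, with or without the DMP. We make no claim that it is strongly minimal. The symmetry hypothesis cannot be omitted: by the result of \cite{KTW} just mentioned, $(\omega,<)$ has no minimal fusion with a field.

Section \ref{S4} contains the applications to fields.

\begin{thm}\label{T2}
Every countable algebraically closed field has a minimal expansion by an equivalence relation with exactly one class of each finite size and no infinite class. This expansion is not strongly minimal.
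\end{thm}

Countability is needed here. An uncountable minimal structure realizes the unique non-algebraic type over every finite set, so it is $\omega$-saturated and hence strongly minimal. For countable fields, on the other hand, minimality puts very little constraint on the theory:

\begin{thm}\label{T3}
Let $K$ be a countable algebraically closed field and $P$ an infinite pseudofinite structure. Then $K$ has a minimal expansion $M$ such that a structure elementarily equivalent to $P$ is definable in an elementary extension of $M$. In particular, the theory of a minimal field can have both the strict order property and the independence property.
\end{thm}

The predimension and the back-and-forth argument in Section \ref{S3} are those of Hrushovski's fusion in its uncollapsed form \cite{H,HHi}. His collapse, which bounds the number of solutions uniformly in families, is replaced by a greedy construction of a bijection between the given structures. The choices become more and more generic as the construction proceeds, somewhat like the coefficients of a Liouville function \cite{Ko}. The main point is Lemma \ref{Lthin}, which shows that the greedy procedure keeps the relevant sets finite without any information about multiplicities.

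\section{Dimension in symmetric minimal structures}\label{S1}

Let $M$ be minimal, with monster model $\bar M$. All elements of $M$ are tacitly included in every parameter set. The unique non-algebraic $1$-type over $M$ is the {\em generic type}. It is definable if for each formula $\phi(x,y)$, with $x$ a single variable, the set of tuples $b$ in $M$ for which $\phi(M,b)$ is co-finite is definable. We then write $Qx\,\phi(x,y)$ for a formula defining that set. An element $a\in\bar M$ is {\em generic over} $A$ if $\phi(a,b)\leftrightarrow Qx\,\phi(x,b)$ holds for all $\phi$ and all $b$ in $A$.

\begin{dfn}\label{Dsym}
A minimal structure $M$ is {\em symmetric} if its generic type is definable and $Qx\,Qy\,\phi(x,y)\leftrightarrow Qy\,Qx\,\phi(x,y)$ holds for every formula $\phi(x,y)$ over $M$.
\end{dfn}

The last condition means that $\tp(a,b/M)=\tp(b,a/M)$ when $a$ is generic and $b$ is generic over $a$. Strongly minimal structures are clearly symmetric. In the rest of this section $M$ is symmetric, and we rely on the following result.

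\begin{fact}[{\cite[Propositions 1.1 and 2.1]{KTW}}]\label{Fcl}
Let $\cl(A)$ be the set of elements of $\bar M$ which are not generic over $A$. Then $(\bar M,\cl)$ is a pregeometry. A tuple $(a_1,\dots,a_n)$ is independent over $A$ if and only if each $a_i$ is generic over $Aa_1\dots a_{i-1}$.
\end{fact}

Note that $\cl(\emptyset)=M$. We write $\dim(a/A)$ for the rank of a tuple in this pregeometry, so
$$\dim(ab/A)=\dim(a/Ab)+\dim(b/A).$$
The dimension of a complete type is that of its realizations. For an $A$-definable $D\subseteq\bar M^n$ put $\dim D=\max_{a\in D}\dim(a/A)$, with $\dim\emptyset=-\infty$. If $I\subseteq[n]=\{1,\dots,n\}$, then $a_I$ is the corresponding subtuple of $a$, and $f_I(D)$ is the largest dimension of a fibre of the map $x\mapsto x_I$ on $D$. Thus $f_\emptyset(D)=\dim D$.

\begin{lem}\label{Ldim}
\begin{enumerate}
\item The numbers $\dim D$ and $f_I(D)$ do not depend on the choice of $A$, and they vary definably in definable families.
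\item Every tuple $a$ lies in an $A$-definable set $D$ such that $f_I(D)=\dim(a/Aa_I)$ for all $I$.
\item If $D$ is $A$-definable and $a\in D$, then $\dim(a/A)\le\dim(a_I/A)+f_I(D)$.
\item An $M$-definable set of dimension $0$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
By Fact \ref{Fcl}, $\dim D\ge k$ if and only if the projection of $D$ to some $k$ coordinates satisfies $Qx_1\dots Qx_k$. This gives (1).

For (2), choose a basis $a_J$ of $a$ over $A$. For each $i\notin J$ there is a formula $\psi_i(x_i,x_J)$ over $A$ such that $a$ satisfies $\psi_i\wedge\neg Qx_i\,\psi_i$. The conjunction of these formulas defines a set of dimension $\dim(a/A)$ containing $a$. Applying this over $Aa_I$, we get a formula $\theta_I(x,u)$ over $A$ such that $\theta_I(x,a_I)$ is satisfied by $a$ and has dimension $\dim(a/Aa_I)$. Let $D$ be the set of $x$ such that, for every $I$, the formula $\theta_I(x,x_I)$ holds and $\theta_I(\bar M,x_I)$ has dimension $\dim(a/Aa_I)$. It is $A$-definable by (1), and it is as required.

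Part (3) follows from additivity. In (4) all points of the set lie in $M^n$, so compactness applies.
\end{proof}

The next two lemmas take the place of the DMP.

\begin{lem}\label{Lgerms}
Let $\Theta\subseteq\bar M^n$ be $M$-definable of dimension $k$, and let $\phi(x,y)$ be a formula. Modulo sets of dimension less than $k$, there are only finitely many sets of the form $\Theta\cap\phi(\bar M,c)$ with $c$ in $M$.
\end{lem}

\begin{proof}
For $w=(c,c')$ let $S_w$ be the symmetric difference of $\Theta\cap\phi(\bar M,c)$ and $\Theta\cap\phi(\bar M,c')$. Let $e$ be the length of $w$. It suffices to find a finite set $F\subseteq\Theta$ which meets every $S_w$ of dimension $k$ with $w\in M^e$. Indeed, the class of $\Theta\cap\phi(\bar M,c)$ is then determined by its trace on $F$.

By Lemma \ref{Ldim}(2) and compactness, $\Theta$ is a finite union of $M$-definable pieces, each having a projection to $k$ coordinates with fibres of dimension at most $0$. We may treat the pieces separately, so assume that $\Theta$ has such a projection $\pi$. If $\dim S_w=k$, then $\pi(S_w)\subseteq\bar M^k$ has dimension $k$, so it contains all $k$-tuples independent over $w$.

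Take $u_0,\dots,u_e\in\bar M^k$ with $\dim(u_0\dots u_e)=(e+1)k$. For any $w\in\bar M^e$ some $u_t$ is independent over $w$, since otherwise
$$(e+1)k\le\dim(w)+\sum_t\dim(u_t/w)\le e+(e+1)(k-1).$$
So $\pi(S_w)$ contains some $u_t$ whenever $\dim S_w=k$. This is a first-order property of $(u_0,\dots,u_e)$, hence it also holds for some tuples $u_0,\dots,u_e$ in $M$. For these, the set $F=\pi^{-1}\{u_0,\dots,u_e\}$ is finite by Lemma \ref{Ldim}(4).
\end{proof}

\begin{lem}\label{Lescape}
Let $\beta(x,y)$ be a formula over $M$ such that $\dim\beta(\bar M,c)<k$ for all $c$. Let $(a_t:t<\omega)$ be tuples in $M$ such that every $M$-definable set of dimension less than $k$ contains $a_t$ for only finitely many $t$. Then there is a finite $T\subseteq\omega$ such that no set $\beta(\bar M,c)$ contains $\{a_t:t\in T\}$.
\end{lem}

\begin{proof}
For finite $T$ put $C_T=\{c:\ \models\beta(a_t,c)\text{ for all }t\in T\}$. Suppose $C_T$ is non-empty, of dimension $d$, and consider the $M$-definable set
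$$W=\{a:\dim\{c\in C_T:\ \models\beta(a,c)\}=d\}.$$
Given $a\in W$, choose $c\in C_T$ with $\beta(a,c)$ and $\dim(c/a)=d$. Then
$$\dim(a)+d=\dim(c)+\dim(a/c)<d+k.$$
Thus $\dim W<k$, and there is $t$ with $a_t\notin W$. For this $t$ we have $\dim C_{T\cup\{t\}}<d$. Starting from $T=\emptyset$, we reach an empty $C_T$ in finitely many steps.
\end{proof}

\section{The construction}\label{S2}

Fix countable symmetric minimal structures $M_1$ and $M_2$ in disjoint languages $L_1$ and $L_2$, which we may take to be relational. We shall construct a bijection $h:M_1\to M_2$. In this section, a superscript $j\in\{1,2\}$ indicates an object belonging to $M_j$.

A {\em rectangle} of length $n\ge1$ is a pair $D=(D^1,D^2)$ of definable sets $D^j\subseteq M_j^n$. A pair of tuples $(a^1,a^2)$ {\em lies in} $D$ if $a^j\in D^j$ for both $j$. The rectangle is {\em thin} if $\dim D^1+\dim D^2\le n$. Let $\Theta_0,\Theta_1,\dots$ list the thin rectangles of all lengths.

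\begin{dfn}
A pair $q=(q^1,q^2)$ of types $q^j\in S_n(M_j)$ is {\em critical} if $n\ge2$, both types say that the variables are pairwise distinct, and
\begin{align*}
\dim q^1+\dim q^2&=n,\\
\dim q^1_I+\dim q^2_I&>|I|\quad\text{for }\emptyset\ne I\subsetneq[n].
\end{align*}
Here $q^j_I$ is the restriction of $q^j$ to $x_I$. The pair $q$ {\em avoids} a rectangle $D$ if $D$ has a different length, or if $D^j\notin q^j$ for some $j$.
\end{dfn}

Taking $|I|=1$, we see that in a critical pair every variable is generic on both sides.

Let $(\phi^1_r(x,y^1),\phi^2_r(x,y^2))$, $r<\omega$, list all pairs of parameter-free formulas of $L_1$ and $L_2$ with the same tuple of variables $x$.

\begin{dfn}
A {\em task} is a triple $(r,c^1,c^2)$, where $c^j$ is a tuple of parameters for $\phi^j_r$ in $M_j$. Its rectangle $D$ is given by $D^j=\phi_r^j(M_j,c^j)$. The task is {\em admissible} if there is a critical pair $q$ which avoids $\Theta_0,\dots,\Theta_r$ and satisfies $D^j\in q^j$ and $\dim D^j=\dim q^j$ for both $j$. We fix one such $q$ for each admissible task. A partial map $h$ {\em solves} the task if some pair $(a,h(a))$ lies in $D$.
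\end{dfn}

We build $h$ in $\omega$ steps. At step $s$ we either do nothing, or we choose a pair of types $q_s=(q_s^1,q_s^2)$ and a {\em block} $(a^1,a^2)$. A block consists of two tuples of the same length $n$, each with distinct and so far unused entries, and we put $h(a^1_i)=a^2_i$ for $i\le n$.

Fix enumerations of $M_j$ and of the $L_j$-formulas. Let $E^j_s$ consist of the first $s$ elements of $M_j$, the elements of $M_j$ used before step $s$, and the entries of $c^j$ if step $s$ deals with a task $(r,c^1,c^2)$. For both $j$ we always require:
\begin{itemize}
\item[$(*)$] If a formula is obtained from one of the first $s$ formulas of $L_j$ by substituting variables among $x_1,\dots,x_n$ and elements of $E_s^j$, then it holds of $a^j$ if and only if it belongs to $q^j_s$.
\end{itemize}
There are three kinds of steps.
\begin{itemize}
\item{\bf Free step.} Here $n=1$, and both types are generic.
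\item{\bf Covering step for $M_j$.} Here $n=1$, the element $a^j$ is the first unused element of $M_j$, and $q^j_s=\tp(a^j/M_j)$. The other type is generic.
\item{\bf Task step.} We consider an admissible task $(r,c^1,c^2)$. If the part of $h$ built so far solves it, we do nothing. Otherwise $q_s$ is the critical pair fixed for the task, and we choose a block which lies in the rectangle of the task and in none of $\Theta_0,\dots,\Theta_r$.
\end{itemize}
In each case, the requirements on $a^j$ follow from finitely many formulas of $q_s^j$, so they can be met in $M_j$.

We schedule the steps so that there are infinitely many free steps, there are infinitely many covering steps for each $j$, and every admissible task is considered exactly once. Then $h$ is a bijection which solves all admissible tasks.

\begin{lem}\label{Lthin}
Only finitely many blocks lie in any given thin rectangle.
\end{lem}

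\begin{proof}
Consider $\Theta=\Theta_m$, of length $n$. If $n=1$, then $\Theta^1$ or $\Theta^2$ is finite and we are done. So let $n\ge2$. All blocks in $\Theta$ then come from tasks with $r<m$.

Suppose there are infinitely many. Then infinitely many come from tasks with the same $r$. Call them $a_t=(a^1_t,a^2_t)$, chosen at steps $s_0<s_1<\cdots$ for tasks $(r,c_t^1,c_t^2)$ with rectangles $D_t$. We shall pass to subsequences without changing notation.

By $(*)$ we may assume that $\Theta^j\in q^j_{s_t}$ for all $t$ and $j$. As $\Theta$ is thin and $q_{s_t}$ is critical, this forces
$$\dim q^j_{s_t}=\dim\Theta^j=:k^j.$$
By $(*)$ again, a fixed definable set of dimension less than $k^j$ contains $a_t^j$ for only finitely many $t$.

By Lemma \ref{Lgerms}, we may assume that for each $j$ the sets $\Theta^j\cap D^j_t$ all agree modulo sets of dimension less than $k^j$. Put $G^j=\Theta^j\cap D^j_0$. The set $(\Theta^j\cap D^j_t)\setminus G^j$ has dimension less than $k^j$, so it does not belong to $q^j_{s_t}$. It is defined by a formula independent of $t$, whose parameters lie in $E^j_{s_t}$ once $t$ is large. Hence $(*)$ gives $a^j_t\in G^j$ for all large $t$, and we may assume this for all $t$.

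Now let $t<u$. Since a block was added at step $s_u$, the earlier block $a_t$ does not lie in $D_u$. By Ramsey's theorem, we may assume that there is a single $j$ such that
$$a^j_t\in G^j\setminus D^j_u\quad\text{whenever }t<u.$$
The sets $G^j\setminus D^j_u$ have dimension less than $k^j$. So they are instances of the formula $\beta(x,y)$ which says
$$x\in G^j\ \wedge\ \neg\phi_r^j(x,y)\ \wedge\ \dim\big(G^j\setminus\phi^j_r(\bar M_j,y)\big)<k^j.$$
Thus any finitely many of the $a_t^j$ lie in a common instance of $\beta$, contrary to Lemma \ref{Lescape}.
\end{proof}

\section{Minimality of the fusion}\label{S3}

Identify $M_1$ with $M_2$ by means of $h$, and call the resulting $(L_1\cup L_2)$-structure $M$. Let $M^*$ be its ultrapower by a non-principal ultrafilter on $\omega$, which is $\aleph_1$-saturated. Elements of $M^*\setminus M$ will be called {\em new}. From now on $X,Y,Z,W$ denote finite sets of new elements.

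Write $d_j$ for the dimension in the $L_j$-reduct of $M^*$, and $\tp_j$ for types in that reduct, both over $M$. Put
$$\delta(X)=d_1(X)+d_2(X)-|X|,\qquad\delta(Z/X)=\delta(X\cup Z)-\delta(X).$$
The function $\delta$ is submodular, and it takes the value $1$ on singletons.

For $a\in M$ let $\tau(a)$ be the step at which $a$ was used. This extends to a map $\tau:M^*\to\omega^*$, where $\omega^*$ here denotes the ultrapower of $\omega$. Blocks are finite, so $\tau(x)$ is non-standard when $x$ is new.

\begin{lem}\label{Ltime}
Suppose that $Z\ne\emptyset$, that $\tau$ is constant on $Z$, and that its values on $X$ are smaller. Then $\delta(Z/X)\ge0$ and $\delta(Z)\ge1$. If the value of $\tau$ on $Z$ is represented by a sequence of free steps, then $\delta(Z/X)=1$.
\end{lem}

\begin{proof}
Let $z$ enumerate $Z$ and $b$ enumerate $X$, and represent them by sequences $(z_i)$ and $(b_i)$. For almost all $i$, the tuple $z_i$ enumerates a part $I_i$ of the block chosen at some step $s_i$, and the entries of $b_i$ were used before that step. The $s_i$ tend to infinity along the ultrafilter. The numbers $k^j=\dim(q^j_{s_i})_{I_i}$ are bounded by $|Z|$, so we may assume that they do not depend on $i$.

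We claim that $d_j(Z/X)\ge k^j$. Otherwise $z$ satisfies an $L_j$-formula $\psi(x,b,m)$ of dimension less than $k^j$, with $m$ in $M$. Then for almost all $i$ the tuple $z_i$ satisfies $\psi(x,b_i,m)$, and this formula has dimension less than $k^j$. For almost all $i$ it is also one of the formulas covered by $(*)$ at step $s_i$. So it belongs to $(q^j_{s_i})_{I_i}$, which is impossible.

For all three kinds of steps we have $k^1+k^2\ge|Z|$, so $\delta(Z/X)\ge0$. For free steps $|Z|=k^1=k^2=1$, so $\delta(Z/X)=1$.

It remains to see that $\delta(Z)\ge1$. If $z_i$ is a proper part of its block for almost all $i$, then $k^1+k^2>|Z|$, and the claim with $X=\emptyset$ suffices. Otherwise, after reordering $z$, we may assume that $z_i$ is the whole block for almost all $i$. If $\delta(Z)\le0$, then $z$ lies in a thin rectangle by Lemma \ref{Ldim}(2). Hence so do infinitely many blocks, contrary to Lemma \ref{Lthin}.
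\end{proof}

\begin{cor}\label{Cpos}
If $Y\ne\emptyset$, then $\delta(Y)\ge1$.
\end{cor}

\begin{proof}
Partition $Y$ into the sets $Z_1,\dots,Z_l$ on which $\tau$ is constant, in increasing order of $\tau$. Then
$$\delta(Y)=\delta(Z_1)+\sum_{t>1}\delta(Z_t/Z_1\cup\dots\cup Z_{t-1})\ge1.\qedhere$$
\end{proof}

As in \cite{H}, call $X$ {\em self-sufficient} if $\delta(Y)\ge\delta(X)$ for all $Y\supseteq X$. By Corollary \ref{Cpos}, singletons are self-sufficient. Moreover, every $X$ is contained in a self-sufficient set: take a superset on which $\delta$ is least. If $X$ is self-sufficient and $\delta(Z/X)=0$, then $X\cup Z$ is self-sufficient as well.

We say that a new element $y$ is {\em free over} a self-sufficient set $X$ if $\delta(y/X)=1$ and $X\cup\{y\}$ is self-sufficient. Such an element is generic over $X$ in both reducts.

\begin{lem}\label{Lfree}
Let $X$ be self-sufficient, and let $F_i$, $i<\omega$, be finite subsets of $M$. Then there is an element $y$, free over $X$, which is represented by a sequence $(y_i)$ with $y_i\notin F_i$.
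\end{lem}

\begin{proof}
Represent $X$ by finite sets $X_i\subseteq M$. Let $y_i$ be the element used at some free step which comes after step $i$ and after all of $X_i\cup F_i$ has been used. Then $y$ is new, and no other element has the same value of $\tau$. By Lemma \ref{Ltime}, $\delta(y/X)=1$.

Given $Y\supseteq X\cup\{y\}$, let $Y^-=\{x\in Y:\tau(x)<\tau(y)\}$. This set contains $X$, so $\delta(Y^-)\ge\delta(X)$. By Lemma \ref{Ltime}, adding $y$ to $Y^-$ raises $\delta$ by $1$, and adding the rest of $Y$ in increasing order of $\tau$ does not lower it. Hence $\delta(Y)\ge\delta(X)+1$.
\end{proof}

\begin{dfn}
A {\em good map} is a bijection $g:X\to X'$ between self-sufficient sets such that $g\cup{\rm id}_M$ is elementary in each of the two reducts.
\end{dfn}

Good maps preserve $\delta$. We always extend them by the identity on $M$.

\begin{lem}\label{Lrich}
Let $g:X\to X'$ be good, and let $z$ be a tuple of $n\ge2$ distinct new elements outside $X$. Assume that $\delta(z/X)=0$ and that $\delta(z_I/X)\ge1$ whenever $\emptyset\ne I\subsetneq[n]$. Then $g$ extends to a good map on $X\cup z$.
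\end{lem}

\begin{proof}
It is enough to find $z'$ realizing the images under $g$ of both $\tp_1(z/X)$ and $\tp_2(z/X)$. For then $\delta(z'/X')=0$, so $X'\cup z'$ is self-sufficient. By saturation, we only have to consider one formula $\phi^j(x,c^j)\in\tp_j(z/X)$ for each $j$, with $c^j$ in $M\cup X$, and show that
$$\phi^1(x,g(c^1))\wedge\phi^2(x,g(c^2))\eqno(1)$$
has a solution in $M^*$.

Let $D^j$ be the set defined by $\phi^j(x,c^j)$. By Lemma \ref{Ldim}(2), after strengthening the formulas we may assume:
\begin{enumerate}
\item[(a)] every tuple in $D^j$ has distinct entries, and $f_I(D^j)=d_j(z/Xz_I)$ for all $I\subseteq[n]$. In particular $\dim D^j=d_j(z/X)$.
\end{enumerate}
Let $r$ be the index of the pair $(\phi^1,\phi^2)$ in our list. By Corollary \ref{Cpos}, $d_1(z)+d_2(z)>n$, so $z$ lies in no thin rectangle. Hence for each $\Theta_m$ of length $n$ there is $j$ with $z\notin\Theta_m^j$. Let $A^j$ be the complement of the union of those $\Theta_m^j$, with $m\le r$ and of length $n$, which do not contain $z$. Then $A^j$ is defined in $L_j$ over $M$ and contains $z$, so:
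\begin{enumerate}
\item[(b)] $\dim(D^j\cap A^j)=d_j(z/X)$.
\end{enumerate}

With the numbers on the right regarded as fixed, (a) and (b) are properties of $c^j$ expressible in $L_j$ over $M$. So they hold for $g(c^j)$. If $(c_i^j)$ represents $g(c^j)$, then they hold for $c_i^j$ for almost all $i$.

Fix such an $i$. By (b), there is $q^j\in S_n(M_j)$ of dimension $d_j(z/X)$ containing $\phi^j(x,c_i^j)$ and $A^j$. By (a) and Lemma \ref{Ldim}(3),
$$\dim q^j_I\ge d_j(z/X)-d_j(z/Xz_I)=d_j(z_I/X).$$
Our assumptions on $z$ now show that $(q^1,q^2)$ is critical. By the choice of the sets $A^j$ it avoids $\Theta_0,\dots,\Theta_r$. So the task $(r,c_i^1,c_i^2)$ is admissible, and $h$ solves it. By \L o\'s's theorem, (1) has a solution in $M^*$.
\end{proof}

\begin{prop}\label{Pgood}
Every good map is elementary in $M^*$ over $M$.
\end{prop}

\begin{proof}
The languages are relational, so good maps preserve atomic formulas over $M$. The inverse of a good map is good, and every finite set of new elements lies in a self-sufficient one. By back-and-forth, it is therefore enough to extend a good map $g:X\to X'$ to any self-sufficient $Y\supsetneq X$. By induction on $|Y\setminus X|$, it suffices to extend $g$ to some self-sufficient $Z$ with $X\subsetneq Z\subseteq Y$.

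Suppose first that $\delta(Z/X)=0$ for some $Z$ with $X\subsetneq Z\subseteq Y$. Take a minimal such $Z$; it is self-sufficient. If $|Z\setminus X|\ge2$, then Lemma \ref{Lrich} applies. If $Z=X\cup\{z\}$, then $d_j(z/X)=0$ for one $j$, and $z$ is generic over $X$ in the other reduct. Let $z'$ realize the image of $\tp_j(z/X)$. Then $z'$ is new, $z'\notin X'$ and $d_j(z'/X')=0$. Since $X'$ is self-sufficient, $z'$ must be generic over $X'$ in the other reduct, and $\delta(z'/X')=0$. So $z\mapsto z'$ gives a good extension.

Otherwise $\delta(Z/X)\ge1$ for all $Z$ with $X\subsetneq Z\subseteq Y$. Pick any $z\in Y\setminus X$. For $W\supseteq X\cup\{z\}$, submodularity and the self-sufficiency of $Y$ give
$$\delta(W)\ge\delta(W\cap Y)+\delta(W\cup Y)-\delta(Y)\ge\delta(W\cap Y)\ge\delta(X)+1.$$
Hence $z$ is free over $X$. By Lemma \ref{Lfree} there is $z'$ free over $X'$, and $z\mapsto z'$ gives a good extension.
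\end{proof}

\begin{thmagain}
Any finite or countable family of countable symmetric minimal structures has a fusion which is minimal and symmetric.
\end{thmagain}

\begin{proof}
We first show that the fusion $M$ of $M_1$ and $M_2$ is minimal. If $x$ and $x'$ are new, then $\{x\}\to\{x'\}$ is a good map, so $x$ and $x'$ have the same type over $M$. An infinite, co-infinite definable subset of $M$ would distinguish two new elements. Hence there is none.

Next we show that the generic type of $M$ is definable. Fix $\phi(x,u)$, let $S$ be the set of tuples $b$ in $M$ for which $\phi(M,b)$ is co-finite, and let $S^*$ be its ultrapower. Consider a tuple $b=(b_i)$ in $M^*$ and a self-sufficient set $X$ containing its new entries. By Proposition \ref{Pgood}, all elements free over $X$ have the same type over $M\cup X$. Apply Lemma \ref{Lfree}, taking for $F_i$ whichever of $\phi(M,b_i)$ and its complement is finite. We obtain
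$$b\in S^*\iff M^*\models\phi(y,b)\quad\text{for some, or every, $y$ free over }X.\eqno(2)$$
By saturation, self-sufficiency and freeness depend only on types over $M$. Moreover, if $\tp(b'/M)=\tp(b/M)$, then there are $X'$ and $y'$ such that $(b',X',y')$ and $(b,X,y)$ have the same type over $M$. So (2) shows that membership in $S^*$ depends only on $\tp(b/M)$. The expansion $(M^*,S^*)$ is also $\aleph_1$-saturated. Hence the types realized in $S^*$ and those realized outside it form complementary closed subsets of the type space over $M$. Thus $S$ is definable.

For symmetry, let $x$ be new and $y$ free over $\{x\}$. By (2), $y$ is generic over $x$ in the sense of $M$. The pair $(x,y)$ is independent in both reducts, and both $M_j$ are symmetric, so the transposition of $x$ and $y$ is a good map. By Proposition \ref{Pgood}, $\tp(x,y/M)=\tp(y,x/M)$.

Finally, given a larger family, fuse its members one after another on a fixed universe. This yields an increasing chain of symmetric minimal expansions. Their union is minimal and symmetric, because each formula uses only finitely many symbols.
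\end{proof}

\section{Minimal fields}\label{S4}

We need symmetric minimal structures to fuse with a field. The following are essentially Belegradek's examples \cite{B}; we include the short proof.

Let $(C_n:n<\omega)$ be finite relational structures, each with a transitive automorphism group. Assume that $|C_n|\to\infty$ and that every sentence has an eventually constant truth value in the $C_n$. Let $C$ be their disjoint union, expanded by the equivalence relation $E$ whose classes are the $C_n$.

\begin{lem}\label{Lunion}
The structure $C$ is minimal and symmetric, but not strongly minimal.
\end{lem}

\begin{proof}
Fix a bound $\rho$ on quantifier rank and a finite sublanguage. By transitivity, there is $n_0$ such that all pointed structures $(C_n,a)$ with $n\ge n_0$ satisfy the same formulas of rank at most $\rho$ in this sublanguage. Call $a\in C$ {\em remote} from a tuple $b$ if $a$ lies in a class $C_n$ with $n\ge n_0$ which contains no entry of $b$. This condition is definable, and for each $b$ it holds for all but finitely many $a$.

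Let $a$ and $a'$ be remote from $b$. Then the second player wins the $\rho$-round Ehrenfeucht--Fra\"\i ss\'e game between $(C,a,b)$ and $(C,a',b)$. She uses a winning strategy between the pointed classes of $a$ and $a'$, interchanging these classes if they differ, and copies all other moves. So if $\phi(x,u)$ has rank at most $\rho$ in our sublanguage, then $\phi(C,b)$ is finite or co-finite. It is co-finite exactly when it contains an element remote from $b$. Hence $C$ is minimal with definable generic type.

If $a$ and $a'$ lie in different classes, the same strategy wins the game between $(C,a,a',b)$ and $(C,a',a,b)$. This gives symmetry. Finally, in a proper elementary extension the class of an element outside $C$ is infinite and co-infinite.
\end{proof}

\begin{thmagain}
Every countable algebraically closed field has a minimal expansion by an equivalence relation with exactly one class of each finite size and no infinite class. This expansion is not strongly minimal.
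\end{thmagain}

\begin{proof}
Let $C_n$ be a pure set with $n+1$ elements. An algebraically closed field is strongly minimal, hence symmetric. By Lemma \ref{Lunion} and Theorem \ref{T1}, it has a minimal fusion with $C$. The formula $E(x,y)$ defines finite sets of unbounded size, so this fusion is not strongly minimal.
\end{proof}

The same argument shows that there is no maximal object among our structures.

\begin{cor}
Every countable symmetric minimal structure $M$ has a symmetric minimal expansion which defines a relation not definable in $M$.
\end{cor}

\begin{proof}
Only countably many equivalence relations are definable in $M$. So there is an infinite set $\Sigma$ of positive integers which is not the set of class sizes of any of them. Fuse $M$ with an equivalence relation having one class of each size in $\Sigma$.
\end{proof}

\begin{thmagain}
Let $K$ be a countable algebraically closed field and $P$ an infinite pseudofinite structure. Then $K$ has a minimal expansion $M$ such that a structure elementarily equivalent to $P$ is definable in an elementary extension of $M$. In particular, the theory of a minimal field can have both the strict order property and the independence property.
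\end{thmagain}

\begin{proof}
We may assume that the language of $P$ is relational. Choose finite structures $P_n$ such that each sentence true in $P$ holds in all but finitely many of them. Then $|P_n|\to\infty$. Identify the universe of $P_n$ with a cyclic group. Let $C_n$ have the same universe and, for each relation $R$ of $P_n$, the relation
$$R^+(x_0,x_1,\dots,x_k)\iff R(x_1-x_0,\dots,x_k-x_0).$$
Translations are automorphisms of $C_n$. For any $a\in C_n$, the relations $R^+(a,\cdot)$ define a copy of $P_n$ on $C_n$. After passing to a subsequence by diagonalization, we may assume that every sentence has an eventually constant truth value in the $C_n$.

By Lemma \ref{Lunion} and Theorem \ref{T1}, there is a minimal fusion $M$ of $K$ and $C$. Let $\sigma$ be a sentence true in $P$. For all but finitely many $a\in M$, the $E$-class of $a$ with the relations $R^+(a,\cdot)$ satisfies $\sigma$. So if $a$ lies in an elementary extension of $M$ but not in $M$, its class with these relations is elementarily equivalent to $P$.

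For the last assertion, let $P$ be a non-principal ultraproduct of the sets $\{1,\dots,n\}$ with order and divisibility. The order has infinite chains, and divisibility has the independence property, as witnessed by the primes.
\end{proof}

\end{document}
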